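# Carleson estimates for $\bar\partial$ on convex domains of finite type, by averaging supporting hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Alexandre's $W^\alpha$-estimates for $\bar\partial$ on convex domains of finite type, with the multitype exponents and the boundary $L^p$ and BMO estimates. The kernel is built from two averages of the linear support functionals of the domain. Neither the Diederich–Fornæss support function nor the Bergman kernel is used.

## 1. The theorem

Let $D=\{r<0\}\subset\mathbb C^n$ be a bounded domain of finite type $m$, where $r$ is smooth and convex and $dr\ne0$ on $bD$. Put $d=-r$ on $\overline D$, and let $\sigma$ be surface measure on $bD$. The multitype $(m_1,\dots,m_n)$ is defined by
$$m_j=\sup_{x\in bD}\ \inf_{\dim_{\mathbb C} E=j}\Delta_1\big(bD\cap(x+E),x\big),$$
where $\Delta_1$ is the D'Angelo type. Thus $1\le m_j\le m_n=m$. Set
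$$\beta_k=\sum_{j=n-k+1}^n\frac1{m_j},\qquad \beta_0=0,$$
$$\tau(x,v,\varepsilon)=\sup\{s:\ |r(x+\lambda v)-r(x)|<\varepsilon\text{ for }|\lambda|<s\},\qquad \|v\|_z=\frac1{\tau(z,v,d(z))}.$$

For $x\in bD$, an $\varepsilon$-extremal basis is an orthonormal basis $(e_j)$ in which $e_1$ is the normal and each later vector successively maximizes $\tau(x,\cdot,\varepsilon)$. McNeal's polydisc $P_\varepsilon(x)$ has centre $x$, axes $e_j$ and radii $\tau(x,e_j,\varepsilon)$. For a positive measure $\nu$ on $D$, put
$$\|\nu\|_{W^0}=\nu(D),\qquad \|\nu\|_{W^1}=\sup_{x\in bD,\ \varepsilon>0}\frac{\nu(P_\varepsilon(x)\cap D)}{\sigma(P_\varepsilon(x)\cap bD)}.$$
For a $(0,q)$-form $f$ with measure coefficients and $\alpha=0,1$, put
$$\|f\|_{W^\alpha_{0,q}}=\sup_{v_1,\dots,v_q}\left\|\frac{|f(v_1,\dots,v_q)|}{\prod_i d(z)\|v_i(z)\|_z}\right\|_{W^\alpha},$$
the supremum being over smooth nowhere vanishing vector fields. For $0<\alpha<1$, $W^\alpha_{0,q}$ is the complex interpolation space. The BMO seminorm on $bD$ is the supremum of the mean oscillations over the sets $P_\varepsilon(x)\cap bD$.

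**Theorem** (Alexandre [A, Theorems 2.8 and 2.10]). *Let $\gamma_0>-1$. There is a linear operator $T:C^\infty_{0,q}(\overline D)\to C^\infty_{0,q-1}(\overline D)$, $1\le q\le n$, with the following properties.*

*(i) $\bar\partial Tf=f$ whenever $\bar\partial f=0$.*

*(ii) Write $\beta=\beta_{q-1}$. For all $\alpha\in[0,1]$ and $\gamma\in(-1,\gamma_0]$,*
$$\|d^{\,q-1-\beta+\gamma}\,Tf\|_{W^\alpha_{0,q-1}}\lesssim\|d^{\,q-\beta+\gamma}f\|_{W^\alpha_{0,q}}.$$

*(iii) If $q=1$, then $\|Tf\|_{L^p(bD)}\lesssim\|f\|_{W^{1-1/p}_{0,1}}$ for $1\le p<\infty$, and $\|Tf\|_{BMO(bD)}\lesssim\|f\|_{W^1_{0,1}}$.*

Constants may depend on $r,\gamma_0,\gamma,\alpha,p$. The operator does not depend on $\gamma,\alpha,p$. In (ii) and (iii), $f$ need not be closed.

### Previous work

For strictly pseudoconvex domains, estimates of type (iii) go back to Amar and Bonami [AB], and (ii) is due to Andersson and Carlsson [AC]. On convex domains of finite type, the norm on forms comes from Bruna, Charpentier and Dupain [BCD]. Cumenge [C] introduced kernels weighted by the Bergman kernel. Nguyen obtained a version of (iii), as reported in [A]. Charpentier and Dupain [CD1] extended (iii) to lineally convex domains, using a Diederich–Fornæss support function and $\bar\partial$-Neumann regularity. Yao [Y] used the support function of [DF] to construct solution operators with optimal Sobolev and Hölder estimates.

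The only proof of the full statement (ii) that I know is Alexandre's. It needs the support function of [DF], its globalization, and estimates for its Hefer decomposition. It also needs McNeal's estimates for the Bergman kernel, its derivatives and its metric, and computations in Yu bases.

### What is new

The new contribution is the proof, which uses none of those ingredients.

* The kernel is explicit. It is constructed and estimated on an arbitrary bounded convex domain, using one volume estimate for slabs (§2).
* Finite type enters only through Taylor's formula on complex lines. The multitype exponent then follows from the min–max principle (§3).

Sections 2–4 prove (i) and (ii) for an integral operator $K$, and §5 proves (iii). Section 6 corrects $K$ so that it preserves smoothness up to the boundary. That property is stated in [A], but I found no argument for it in the arXiv version.

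I keep Alexandre's idea of using an adapted Hermitian metric, both in the singular part of the kernel and to produce smooth frames.

### Quoted results

Besides textbook analysis, we use two facts.

**(F1) The Berndtsson–Andersson formula** [BA]. Let $S=\sum S_j\,d\zeta_j$ and $Q=\sum Q_j\,d\zeta_j$ have coefficients smooth in $(\zeta,z)\in D\times D$, with $Q$ holomorphic in $z$. Suppose that $|S|\lesssim|\zeta-z|$ and $|\langle S,\zeta-z\rangle|\gtrsim|\zeta-z|^2$ on compact sets. Put $g=1+\langle Q,z-\zeta\rangle$, and let $N\ge n$ be an integer. Let $\mathcal K_q$ be the part of bidegree $(0,q-1)$ in $z$ of
$$\sum_{k=0}^{n-1}c_{k}\,g^{N-k}\,\frac{S\wedge(\bar\partial S)^{n-1-k}\wedge(\bar\partial Q)^k}{\langle S,\zeta-z\rangle^{n-k}},\tag{1}$$
where $\bar\partial$ acts in both variables. For suitable constants $c_k=c_k(n,q,N)$, every smooth compactly supported $(0,q)$-form with $q\ge1$ satisfies
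$$f=\bar\partial\int_D f\wedge\mathcal K_q+\int_D\bar\partial f\wedge\mathcal K_{q+1}.$$

**(F2) Polydiscs are comparable to norm balls** ([M, Proposition 2.2]; see also [NPT, §3]). In an $\varepsilon$-extremal basis at $x\in bD$, uniformly in $x$ and small $\varepsilon$,
$$\frac1{\tau(x,\sum v_je_j,\varepsilon)}\approx\sum_j\frac{|v_j|}{\tau(x,e_j,\varepsilon)}.$$
We use (F2) only to restate the definitions of $W^1$ and BMO without bases.

## 2. The kernel

This section uses only convexity. Note that $1/\|v\|_\zeta$ is the largest $s$ for which the disc $\{\zeta+\lambda v:|\lambda|<s\}$ lies in $D$. We call $\|\cdot\|_\zeta$ the *disc norm* of $D$ at $\zeta$.

For a complex linear functional $\ell$ of Euclidean norm one, put
$$\rho_\ell(\zeta)=\sup_{z\in D}\operatorname{Re}\ell(z-\zeta),\qquad \ell_\zeta=\ell/\rho_\ell(\zeta).$$
Since $\overline D$ is the intersection of its supporting half-spaces,
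$$\overline D=\{z:\operatorname{Re}\ell_\zeta(z-\zeta)\le1\text{ for all }\ell\},\qquad \|v\|_\zeta=\max_\ell|\ell_\zeta(v)|.$$
So $\|\cdot\|_\zeta$ is a norm, and $|v|\lesssim\|v\|_\zeta\lesssim|v|/d(\zeta)$. Let $|\cdot|_\zeta$ be the induced norm on multilinear forms, and let $V_\zeta$ be the volume of the unit ball. The identity $\rho_\ell(y)/\rho_\ell(\zeta)=1-\operatorname{Re}\ell_\zeta(y-\zeta)$ gives
$$\|y-\zeta\|_\zeta\le\tfrac12\quad\Longrightarrow\quad \tfrac12\|\cdot\|_\zeta\le\|\cdot\|_y\le2\|\cdot\|_\zeta.\tag{2}$$

Choose $\ell$ at random on the unit sphere, with probability density $\pi_\zeta(\ell)$ proportional to $\rho_\ell(\zeta)^{-2n}$. Write $\mathbf P_\zeta$ and $\mathbf E_\zeta$ for probability and expectation. The normalizing integral is a multiple of the volume of the polar body, whose logarithm is the universal barrier of Nesterov and Nemirovskii [NN].

**Lemma 1.** *For $v\neq0$ and $t>0$, we have $\mathbf P_\zeta\big(|\ell_\zeta(v)|\le t\|v\|_\zeta\big)\le8nt$.*

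*Proof.* The polar body $L=\{\xi:\operatorname{Re}\xi(z-\zeta)\le1\text{ on }D\}$ is convex, and its boundary consists of the points $\ell_\zeta$. By polar coordinates, the probability of a set of directions is the relative volume of the corresponding sector of $L$.

Multiply $v$ by a complex scalar so that $\|v\|_\zeta=1=\max_{\xi\in L}\operatorname{Re}\xi(v)$. The sector in question then lies in the slab $|\operatorname{Re}\xi(v)|\le t$. The coordinate $\operatorname{Re}\xi(v)$ takes the values $0$ and $1$ on $L$. Hence each of its level slices is the base of a cone in $L$ of height at least $1/2$. A cone in $\mathbb R^{2n}$ has volume $\text{base}\times\text{height}/(2n)$. So this coordinate has density at most $4n$ under the uniform distribution on $L$. ∎

Taking $t=1/(16n)$ shows that the smooth Hermitian metric
$$H_\zeta(v)=\mathbf E_\zeta|\ell_\zeta(v)|^2\quad\text{satisfies}\quad H_\zeta(v)\approx\|v\|_\zeta^2,\tag{3}$$
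with constants depending only on $n$.

For $\zeta\in D$ and $z\in\overline D$ we write, throughout,
$$X=\|z-\zeta\|_\zeta,\qquad w=\ell_\zeta(z-\zeta).$$
Then $|w|\le X$. Also $\operatorname{Re}w\le1$, so $|2-w|\ge\max(1,|w|)$. In (F1) take
$$\boxed{\ S=-\mathbf E_\zeta\big[\bar w\,\ell_\zeta\big],\qquad Q=\mathbf E_\zeta\Big[\frac{\ell_\zeta}{2-w}\Big].\ }$$
These forms are smooth on $D\times\overline D$, and $Q$ is holomorphic in $z$. Moreover,
$$\langle S,\zeta-z\rangle=H_\zeta(z-\zeta)\approx X^2,\qquad g=\mathbf E_\zeta\frac2{2-w},\qquad |g|\lesssim(1+X)^{-1/2}.\tag{4}$$
The last bound is trivial for $X\le1$. For $X\ge1$, Lemma 1 gives $|w|>X^{1/2}$ outside an event of probability at most $8nX^{-1/2}$.

Write
$$Kf(z)=\int_Df\wedge\mathcal K_q=\int_DK(\zeta,z)f(\zeta)\,dV(\zeta),$$
where $K(\zeta,z)$ is a linear map from $(0,q)$-covectors to $(0,q-1)$-covectors.

**Lemma 2.** *Given $M>3n$, put*
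$$\Phi(\zeta,z)=V_\zeta^{-1}X^{1-2n}(1+X)^{-M}.$$
*If $N\ge2(M+3n+2)$, then*
$$|K(\zeta,z)a|_\zeta\lesssim\Phi(\zeta,z)|a|_\zeta,\qquad |\partial_vK(\zeta,z)a|_\zeta\lesssim\frac{\|v\|_\zeta}{X}\,\Phi(\zeta,z)|a|_\zeta,\tag{5}$$
*where $\partial_v$ is the real derivative in $z$ along $v$. Moreover, $\bar\partial Kf=f$ for every closed $f\in C^\infty_{0,q}(\overline D)$.*

*Proof.* Fix $\zeta$, and measure all vectors and forms in the norm at $\zeta$. Let $\nabla$ denote any derivative in $\zeta$ or $z$ along a constant vector of norm one. Let $\nabla_z$ denote such a derivative in $z$.

The function $\rho_\ell$ is affine with differential $-\operatorname{Re}\ell$, so $|\nabla\log\rho_\ell|\le1$. Consequently
$$|\nabla\pi_\zeta|\lesssim\pi_\zeta,\qquad |\nabla w|\le1+|w|,\qquad |\ell_\zeta|,\ |\nabla\ell_\zeta|,\ |\nabla_zw|,\ |\nabla\nabla_zw|\le1.$$
Differentiate under the expectation and use $|2-w|\ge\max(1,|w|)$. This gives
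$$|S|,\ |\nabla_zH_\zeta(z-\zeta)|\lesssim X,\qquad|\nabla S|\lesssim1+X,$$
$$|\nabla_zS|,\ |\nabla\nabla_zS|,\ |\nabla Q|,\ |\nabla\nabla_zQ|,\ |\nabla_zg|\lesssim1.$$
By (4), each term of (1) is $O\big(X^{1-2n}(1+X)^{3n-N/2}\big)$. One derivative in $z$ multiplies this bound by at most $C(1+X)^2/X$. The volume form has norm $|dV|_\zeta\approx V_\zeta$, so (5) follows.

In Euclidean norms, (5) implies the crude bounds
$$|K(\zeta,z)|\lesssim \frac{d(\zeta)^{-3n}(1+X)^{-M}}{|\zeta-z|^{2n-1}},\qquad |\operatorname{grad}_zK(\zeta,z)|\lesssim \frac{d(\zeta)^{-3n}}{|\zeta-z|^{2n}}.\tag{6}$$
Suppose $\|v\|_\zeta=1$, and let the ray $\zeta+sv$ leave $D$ at $s=s_0\ge1$. Since $d$ is concave and $\zeta-v\in\overline D$,
$$1-s/s_0\le d(\zeta+sv)/d(\zeta)\le1+s\qquad(0\le s\le s_0).\tag{7}$$
In particular $1+X\ge d(z)/d(\zeta)$. By (6), $K(\zeta,z)\to0$ as $\zeta\to bD$, locally uniformly in $z\in D$.

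Now apply (F1) to $\chi_\delta f$. Here $\chi_\delta\in C_c^\infty(D)$ takes values in $[0,1]$, equals $1$ on $\{d\ge\delta\}$, and has gradient $O(1/\delta)$. Since $\int|\bar\partial\chi_\delta|\,dV\lesssim1$, the term $K(\bar\partial\chi_\delta\wedge f)$ tends to zero locally uniformly. Hence $\bar\partial Kf=f$ in the sense of currents. ∎

## 3. Change of scale

The polydiscs with $\varepsilon\ge\varepsilon_1>0$ satisfy $\sigma(P_\varepsilon\cap bD)\gtrsim1$, and they contain $D$ when $\varepsilon$ is large. They therefore contribute a quantity comparable to $\nu(D)$ to $\|\nu\|_{W^1}$, and at most a multiple of the $L^1$ norm to the BMO seminorm. So the values of $r$ far from $\overline D$ are irrelevant. Replacing $r$ by the supremum of its tangent affine functions at the points of a large ball, **we assume that $r$ is globally Lipschitz**. It is unchanged on that ball.

Call $(x,\varepsilon)$ *admissible* if $x\in\overline D$, $\varepsilon>0$ and $\varepsilon\ge d(x)$. For such a pair put
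$$\|v\|_{x,\varepsilon}=1/\tau(x,v,\varepsilon),\qquad B(x,\varepsilon)=\{y\in\mathbb C^n:\|y-x\|_{x,\varepsilon}<\tfrac12\}.$$
Let $|\cdot|_{x,\varepsilon}$ be the induced norm on forms, and write $|B|$ for volume. By convexity of $r$, the function
$$\varphi(s)=\max_{|\lambda|\le s}|r(x+\lambda v)-r(x)|=\max_{|\lambda|\le1}\big(r(x+s\lambda v)-r(x)\big)$$
is convex, with $\varphi(0)=0$ and $\varphi(\tau(x,v,\varepsilon))=\varepsilon$. In particular $\|\cdot\|_{x,\varepsilon}$ is the disc norm of $\{r<r(x)+\varepsilon\}$ at $x$. It decreases as $\varepsilon$ increases, and $\|v\|_{x,\varepsilon}\lesssim|v|/\varepsilon$.

**Lemma 3.** *(a) Let $(x,\delta)$ be admissible, $\varepsilon\ge\delta$ and $t=\delta/\varepsilon$. For all vectors $v$ and $(0,k)$-covectors $u$,*
$$t\|v\|_{x,\delta}\le\|v\|_{x,\varepsilon}\lesssim t^{1/m}\|v\|_{x,\delta},\qquad |u|_{x,\delta}\lesssim t^{\beta_k}|u|_{x,\varepsilon}.$$
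*(b) Let $(x,\varepsilon)$ be admissible, $y\in B(x,\varepsilon)\cap D$ and $t=d(y)/\varepsilon$. Then $t\le3/2$ and*
$$t\|v\|_y\lesssim\|v\|_{x,\varepsilon}\lesssim t^{1/m}\|v\|_y,\qquad|u|_y\lesssim t^{\beta_k}|u|_{x,\varepsilon}.$$

*Proof.* (a) The first inequality is the convexity of $\varphi$. We claim that for each $j$ there is a $j$-dimensional subspace on which
$$\|v\|_{x,\varepsilon}\lesssim t^{1/m_j}\|v\|_{x,\delta}.\tag{8}$$

Fix $x_0\in bD$ and put $\mu=\lfloor m_j\rfloor$. Orders of contact of lines are integers. So, by the definition of $m_j$, there is a $j$-dimensional subspace $E$ all of whose complex lines have order of contact at most $\mu$ at $x_0$.

For a Euclidean unit vector $v\in E$, let $C_i$ be the sum of the moduli of the Taylor coefficients of order $i$ of $\lambda\mapsto r(x+\lambda v)$ at $0$. By compactness, $C_1+\dots+C_\mu\gtrsim1$, uniformly in $v$ and in $x$ near $x_0$. The Taylor remainder is $O(s^{\mu+1})$, and all norms on polynomials of degree at most $\mu$ are equivalent. Hence, for some $s_1>0$,
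$$\varphi(s)\approx\sum_{i=1}^\mu C_is^i\qquad(s\le s_1).$$
For $s\ge s_1$, convexity and the Lipschitz bound give $\varphi(s)\approx s$. Therefore $\varphi(s')/\varphi(s)\lesssim(s'/s)^{m_j}$ whenever $0<s\le s'$. Taking $s=\tau(x,v,\delta)$ and $s'=\tau(x,v,\varepsilon)$ gives (8) near $x_0$.

Finitely many such neighbourhoods cover $bD$. For the remaining $x$ we have $\varepsilon\ge\delta\gtrsim1$. Then $\tau(x,v,\delta)\approx\delta$ and $\tau(x,v,\varepsilon)\approx\varepsilon$ for every unit vector $v$, and (8) holds again. The case $j=n$ of (8) is the second inequality of (a).

By (3), applied to the sublevel sets of $r$, we can replace both norms by uniformly equivalent Hermitian norms. Take a basis that is orthonormal at scale $\delta$ and orthogonal at scale $\varepsilon$, with lengths $\kappa_1\le\dots\le\kappa_n$ at scale $\varepsilon$. By (8) and the min–max principle, $\kappa_j\lesssim t^{1/m_j}$. Evaluating $u$ on $k$ distinct basis vectors gives
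$$|u|_{x,\delta}\lesssim\kappa_{n-k+1}\cdots\kappa_n\,|u|_{x,\varepsilon}\lesssim t^{\beta_k}|u|_{x,\varepsilon}.$$

(b) Put $\varepsilon'=\varepsilon+r(x)-r(y)$. Then $\varepsilon'\ge d(y)$, and $\varepsilon/2\le\varepsilon'\le3\varepsilon/2$ by convexity of $\varphi$. The norms $\|\cdot\|_{x,\varepsilon}$ and $\|\cdot\|_{y,\varepsilon'}$ are disc norms of the same convex domain, so they are comparable by (2). Apply (a) at $y$ with the scales $d(y)\le\varepsilon'$. ∎

Fix $M=m(3n+\gamma_0+3)$ in the definition of $\Phi$. Choose $N$ so large that (5) holds with the additional factor $(1+X)^{-mn}$ on the right.

**Lemma 4.** *(a) For $\zeta,z\in D$ and a $(0,k)$-covector $u$,*
$$d(z)^{-\beta_k}|u|_z\lesssim(1+X)^{mn}\,d(\zeta)^{-\beta_k}|u|_\zeta.$$
*(b) Let $(x,\eta)$ be admissible, $\zeta\in B(x,\eta)\cap D$ and $z\in\overline D$. If $\|z-\zeta\|_{x,\eta}\gtrsim1$, then $X\gtrsim1$ and*
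$$\Phi(\zeta,z)\lesssim\frac{(d(\zeta)/\eta)^{\gamma_0+3}}{|B(x,\eta)|}.$$

*Proof.* (a) Put $\varepsilon=C(1+X)^md(\zeta)$. For large $C$, Lemma 3(a) gives $z\in B(\zeta,\varepsilon)$. By Lemma 3(b) and then 3(a),
$$|u|_z\lesssim(d(z)/\varepsilon)^{\beta_k}|u|_{\zeta,\varepsilon}\le(d(z)/d(\zeta))^{\beta_k}(\varepsilon/d(\zeta))^k|u|_\zeta.$$

(b) Put $t=d(\zeta)/\eta\le3/2$. Lemma 3(b) gives $X\gtrsim t^{-1/m}$ and $V_\zeta\gtrsim t^{2n}|B(x,\eta)|$. Hence $\Phi\lesssim t^{M/m-2n}/|B(x,\eta)|$. ∎

### Restating the norms

A *box* is a set $B=B(x,\varepsilon)$ with $x\in bD$. Put $\omega(B)=|B|/\varepsilon$. By Lemma 3(a), $\omega(B(x,2\varepsilon))\approx\omega(B)$, and any fixed dilate of $B$ about $x$ lies between $B(x,\varepsilon/C)$ and $B(x,C\varepsilon)$. Also
$$\sigma(B\cap bD)\lesssim\omega(B),\qquad\text{with }\approx\text{ if }\varepsilon\le1.\tag{9}$$
To see this, let $\varepsilon\le1$ and let $c$ be a small constant. The normal segments of length $c\varepsilon$ through $B\cap bD$ lie in the dilate $2B$, which gives the upper bound. Conversely, $|r|\le c\varepsilon$ on the dilate $cB$. So $cB$ is covered by normal segments of length $O(c\varepsilon)$ through $B\cap bD$, which gives the lower bound. For $\varepsilon>1$ we have $\omega(B)\gtrsim1$.

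By (F2) and (9),
$$\|\nu\|_{W^1}\approx\sup_B\frac{\nu(B\cap D)}{\omega(B)}\approx\nu(D)+\sup_{B:\ \varepsilon\le1}\frac{\nu(B\cap D)}{\omega(B)}.$$

Write a form with measure coefficients as $f=a\mu$, where $\mu$ is a positive measure and $a$ is a field of covectors. Let $[f]$ be the measure $|a(z)|_z\,d\mu(z)$. Then (compare [CD2, §4])
$$\|f\|_{W^\alpha_{0,q}}\approx\|d^{-q}[f]\|_{W^\alpha}\qquad(\alpha=0,1).\tag{10}$$
The inequality $\lesssim$ is immediate. For the converse, test $f$ on the $q$-tuples from a smooth $H$-orthonormal frame, obtained by Gram–Schmidt. If the test fields are required to be smooth on $\overline D$, precompose the frame with contractions of $D$ tending to the identity and use Fatou's lemma.

## 4. The estimate (ii) for $K$

Put
$$\nu=d^{\gamma-\beta}[f],\qquad \Phi_\gamma(\zeta,z)=\big(d(z)/d(\zeta)\big)^\gamma\,\Phi(\zeta,z).$$
By (5), the choice of $N$, and Lemma 4(a),
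$$d(z)^{\gamma-\beta}|Kf(z)|_z\lesssim U(z):=\int_D\Phi_\gamma(\zeta,z)\,d\nu(\zeta).\tag{11}$$
By (10), the cases $\alpha=0,1$ of (ii) reduce to $\|U\,dV\|_{W^\alpha}\lesssim\|\nu\|_{W^\alpha}$.

**The case $\alpha=0$.** It suffices to prove
$$\int_D\Phi_\gamma(\zeta,z)\,dV(z)\lesssim1.\tag{12}$$
In polar coordinates for the norm $\|\cdot\|_\zeta$, this integral is an average over unit vectors $v$ of
$$2n\int_0^{s_0}\Big(\frac{d(\zeta+sv)}{d(\zeta)}\Big)^\gamma\frac{ds}{(1+s)^M}.$$
Apply (7). If $\gamma\ge0$, the integrand is at most $(1+s)^{\gamma-M}$. If $-1<\gamma<0$, it is at most $(1-s/s_0)^\gamma(1+s)^{-M}$, and splitting at $s_0/2$ bounds the integral by $C(1+s_0^{1-M})$. This proves (12).

**The case $\alpha=1$.** Let $B=B(x,\varepsilon)$ be a box with $\varepsilon\le1$. Pick $\zeta\in B\cap D$ with $d(\zeta)\approx\varepsilon$. By Lemma 3(b), $\Phi(\zeta,\cdot)\gtrsim1/|B|$ on $B\cap D$. So (12) gives
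$$\int_{B\cap D}d^\gamma\,dV\lesssim\varepsilon^\gamma|B|=\varepsilon^{\gamma+1}\omega(B).\tag{13}$$

Put $\eta_j=2^jC\varepsilon$ and $B_j=B(x,\eta_j)$, with $C$ so large that $\|z-x\|_{x,\eta_0}\le1/8$ on $B$. If $\zeta\notin B_{j-1}$, then $\|\zeta-x\|_{x,\eta_j}\ge1/4$. Hence
$$\|z-\zeta\|_{x,\eta_j}\ge\tfrac18\qquad(z\in B,\ \zeta\in B_j\setminus B_{j-1},\ j\ge1).\tag{14}$$
For such points of $D$, Lemma 4(b) gives $\Phi_\gamma(\zeta,z)\lesssim(d(z)/\eta_j)^\gamma/|B_j|$. Use (12) for $\zeta\in B_0$, and (13) for the other $\zeta$:
$$\int_{B\cap D}U\,dV\lesssim\nu(B_0)+\omega(B)\sum_{j\ge1}2^{-j(\gamma+1)}\frac{\nu(B_j)}{\omega(B_j)}\lesssim\omega(B)\|\nu\|_{W^1}.$$

Both endpoint estimates hold for all forms with measure coefficients. Interpolating the linear map $h\mapsto d^{\,q-1-\beta+\gamma}K(d^{-(q-\beta+\gamma)}h)$ gives (ii) for $K$ and every $\alpha$. ∎

## 5. The estimates (iii) for $K$

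Let $q=1$ and $\nu=d^{-1}[f]$. For $z\in bD$, (5) gives
$$|Kf(z)|\lesssim\int_D d(\zeta)\Phi(\zeta,z)\,d\nu(\zeta).$$

**The $L^p$ estimates.** We follow the classical maximal function argument (compare [H], [AB]). For a bounded function $\psi\ge0$ on $bD$ and $\zeta\in D$, put
$$\psi^*(\zeta)=\sup_{\text{boxes }B\ni\zeta}\ \frac1{\omega(B)}\int_{B\cap bD}\psi\,d\sigma.$$

Given $\zeta$, let $x$ be a nearest boundary point. Put $\eta_j=2^jCd(\zeta)$ and $B_j=B(x,\eta_j)$, with $C$ so large that $\|\zeta-x\|_{x,\eta_0}\le1/8$. For $z\in B_j\setminus B_{j-1}$ we have $\|z-\zeta\|_{x,\eta_j}\ge1/8$. For $z\in B_0\cap bD$ we have $\|z-\zeta\|_{x,\eta_0}\approx X\ge1$. So Lemma 4(b) gives $d(\zeta)\Phi(\zeta,z)\lesssim2^{-j}/\omega(B_j)$ on the $j$-th of these pieces of $bD$. Summing over $j$ and using Fubini's theorem,
$$\int_{bD}|Kf|\,\psi\,d\sigma\lesssim\int_D\psi^*\,d\nu.\tag{15}$$
By (9), $\psi^*\lesssim\|\psi\|_\infty$. Taking $\psi=1$ proves the case $p=1$.

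If two boxes $B(x,\delta)$ and $B(y,\varepsilon)$ meet and $\delta\le2\varepsilon$, then $B(x,\delta)\subset B(y,C\varepsilon)$. Indeed, by (2), the norms $\|\cdot\|_{x,2\varepsilon}$ and $\|\cdot\|_{y,2\varepsilon}$ are both comparable to the disc norm of $\{r<2\varepsilon\}$ at a common point. The Vitali covering argument therefore gives, for every Carleson measure $\mu$,
$$\mu\{\psi^*>t\}\lesssim\|\mu\|_{W^1}\|\psi\|_1/t.$$
Let $1<p<\infty$, let $p'$ be the conjugate exponent, and suppose $\|\psi\|_{p'}=1$. Marcinkiewicz interpolation gives $\int(\psi^*)^{p'}d\mu\lesssim\|\mu\|_{W^1}$.

The function $\psi^*$ is bounded above and away from zero. So multiplication by $(\psi^*)^{p'\lambda}$ is a bounded analytic family of operators on $W^0_{0,1}$ in the strip $0\le\operatorname{Re}\lambda\le1$. Its norm from $W^0_{0,1}$ to $W^0_{0,1}$ is $O(1)$ when $\operatorname{Re}\lambda=0$. Its norm from $W^1_{0,1}$ to $W^0_{0,1}$ is $O(1)$ when $\operatorname{Re}\lambda=1$. The three lines theorem at $\lambda=1/p'$ gives
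$$\int_D\psi^*d\nu\lesssim\|f\|_{W^{1/p'}_{0,1}}.$$
By (15) and duality, this is the $L^p$ estimate.

**The BMO estimate.** By (F2), (9) and the $L^1$ estimate, it suffices to consider boxes $B=B(x,\varepsilon)$ with $\varepsilon\le1$. Take $B_j$ as in (14), and write $f=f_0+f_1$ with $f_0=f1_{B_0}$. The $L^1$ estimate gives
$$\int_{bD}|Kf_0|\,d\sigma\lesssim\nu(B_0)\lesssim\omega(B)\|\nu\|_{W^1}.$$
Let $z\in B\cap bD$ and $\zeta\in D\cap B_j\setminus B_{j-1}$. Lemma 3 gives $\|z-x\|_\zeta\lesssim2^{-j/m}\eta_j/d(\zeta)$. Integrate the derivative bound in (5) along $[x,z]\subset B\cap\overline D$, using (14) and Lemma 4(b):
$$|K(\zeta,z)a-K(\zeta,x)a|\lesssim\frac{2^{-j/m}|a|_\zeta}{|B_j|}\lesssim\frac{2^{-j/m}}{\omega(B_j)}\,\frac{|a|_\zeta}{d(\zeta)}.$$
Summing over $j$ gives $|Kf_1(z)-Kf_1(x)|\lesssim\|\nu\|_{W^1}$. So the mean oscillation of $Kf$ on $B\cap bD$ is $O(\|\nu\|_{W^1})$. ∎

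## 6. Smoothness up to the boundary

It remains to replace $K$ by an operator that preserves $C^\infty(\overline D)$. Let $\|f\|_k$ be the maximum over $\overline D$ of the moduli of the derivatives of order at most $k$ of the coefficients of $f$. Put
$$\|f\|_-=\int_Dd^{\,n+\gamma_0+1}|f|,\qquad \|u\|_*=\sup_{z\in D}d(z)^{-\beta}|u(z)|_z,$$
the latter for $(0,q-1)$-forms. For a $(0,k)$-covector $u$,
$$d(z)^k|u|\lesssim|u|_z\lesssim d(z)^{\beta_k}|u|.\tag{16}$$
The second inequality is Lemma 3(a) with $\varepsilon$ a large constant. In particular $\|u\|_-\lesssim\|u\|_*\lesssim\|u\|_0$.

We shall construct $T=K+R$, where $R$ is linear, is defined whenever $\|f\|_-<\infty$, and satisfies
$$\|Rf\|_*\lesssim\|f\|_-.\tag{17}$$
Such a correction preserves (ii) and (iii). Indeed, by (16), $\|f\|_-\lesssim\|d^{\gamma-\beta}[f]\|_{W^0}$ for $-1\le\gamma\le\gamma_0$. By (13), $d^\gamma dV$ is a Carleson measure for $\gamma>-1$. So $R$ satisfies (ii) at both endpoints, hence for all $\alpha$. For $q=1$, $\|\cdot\|_*$ is the supremum norm, and $Kf$ is continuous on $\overline D$ by Lemma 5 below. Thus $|Tf-Kf|\lesssim\|f\|_{W^0_{0,1}}$ on $bD$, which preserves (iii).

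### Smoothing operators

Fix $\chi\in C_c^\infty(D)$ with $\chi\ge0$ and $\int\chi\,dV=1$. For $j\ge1$ put
$$A_jf=\int\phi_{j,y}^*f\ \chi(y)\,dV(y),\qquad \phi_{j,y}(z)=(1-2^{-j})z+2^{-j}y.$$
This is the averaging familiar from regularized Poincaré operators. The maps $\phi_{j,y}$ are holomorphic, so $A_j$ commutes with $\bar\partial$. For $y\in\operatorname{supp}\chi$, concavity gives $d\circ\phi_{j,y}\gtrsim2^{-j}$ on $\overline D$. With $c=3n+\gamma_0+1$, we have
$$\|A_jf\|_k\le\|f\|_k,\qquad\|(1-A_j)f\|_k\lesssim2^{-j}\|f\|_{k+1},\qquad\|A_jf\|_k\lesssim2^{j(k+c)}\|f\|_-.\tag{18}$$
The first two bounds follow from the chain rule and the mean value theorem. For the third, take $\phi_{j,y}(z)$ as the integration variable and differentiate $\chi$. Here and below, constants may depend on the orders of differentiation.

**Lemma 5.** *There is $\theta\in(0,1]$ such that, for $f$ continuous on $\overline D$,*
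$$\|Kf\|_*\lesssim\|f\|_0,\qquad\|(1-A_i)Kf\|_*\lesssim2^{-\theta i}\|f\|_0.$$
*If $q=1$, then $Kf$ is continuous on $\overline D$.*

*Proof.* Put $\kappa=1/(2m)$. We first show that
$$\int_Dd(\zeta)^\kappa\,\Phi(\zeta,z)\,dV(\zeta)\lesssim1\qquad(z\in\overline D).\tag{19}$$
For $z\in D$, put $B_j=B(z,2^jd(z))$. By (2) and polar coordinates, $B_0$ contributes $O(1)$. By Lemma 4(b), the set $D\cap B_j\setminus B_{j-1}$ contributes $O((2^jd(z))^\kappa)$, and it is empty unless $2^jd(z)\lesssim1$. Summing proves (19) in $D$, and Fatou's lemma extends it to $bD$.

Let $\|f\|_0=1$. Since $\beta_q-\beta\ge1/m$, (16) gives $d^{-\beta}|f|_\zeta\lesssim d^{2\kappa}$. Write $f=f'+f''$ with $f'=f1_{\{d<\delta\}}$. By (19) and the pointwise bound (11) with $\gamma=0$,
$$\|Kf\|_*\lesssim1,\qquad \|Kf'\|_*\lesssim\delta^\kappa.$$
By (6), $Kf''$ has Hölder $\frac12$-norm $O(\delta^{-3n})$ on $\overline D$. To see this, split the integral for $Kf''(z)-Kf''(z')$ at $|\zeta-z|=2|z-z'|$. When $q=1$, the bound for $Kf'$ holds on all of $\overline D$, so $Kf$ is a uniform limit of continuous functions.

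Finally, up to a factor at most $1$, $A_iu(z)$ is an average of covectors $u(\zeta)$ with $|z-\zeta|\lesssim2^{-i}\lesssim d(\zeta)$. For these points $X\lesssim1$, so Lemma 4(a) gives $\|A_iu\|_*\lesssim\|u\|_*$. Therefore
$$\|(1-A_i)Kf\|_*\lesssim\delta^\kappa+\delta^{-3n}2^{-i/2}.$$
Take $\delta=2^{-i/(12n)}$. ∎

### The operator $T$

We use a telescoping sum in the style of Nash–Moser smoothing. Put $G_1=1$ and $G_{j+1}=(1-A_j)G_j$. For all $k$ and $l$,
$$\|G_jf\|_k\lesssim2^{-jl}\|f\|_{k+l+1},\qquad\|A_jG_jf\|_k\lesssim2^{j(k+c+1)}\|f\|_-.\tag{20}$$
For the first bound, we may assume $j>l+1$. By (18), each of the $l+1$ leftmost factors of $G_j$ gains $O(2^{-j})$ at the cost of one derivative, and each other factor has norm at most $2$. For the second, expand $A_jG_j$ into $2^{j-1}$ signed products of the $A_i$, $i\le j$. In each product, apply the third bound of (18) to the rightmost factor and the first bound to the others.

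Since $A_jG_j=G_j-G_{j+1}$, every smooth $f$ satisfies
$$f=\sum_{j\ge1}A_jG_jf\quad\text{in }C^\infty(\overline D).\tag{21}$$
With a large integer $J$ to be chosen, define successively
$$T_0=\sum_{j\ge1}A_jKG_j,\qquad T_i=A_iK+T_0(1-A_i)\quad(i\ge1),\qquad T=\sum_{j\ge1}T_{Jj}\,A_jG_j.$$

By (18) and Lemma 5, $\|A_jKf\|_k\lesssim2^{j(k+c)}\|f\|_0$. So, by (20), for each $k$ there is $b_k$ such that
$$\|T_0f\|_k\lesssim\|f\|_{b_k},\qquad \|T_if\|_k\lesssim2^{i(k+c)}\|f\|_{b_k}.$$
By (20) again, the series for $Tf$ converges in $C^\infty(\overline D)$ for every smooth $f$.

If $f$ is closed, then so are $A_jf$ and $G_jf$. Lemma 2 and (21) give, in turn, $\bar\partial T_0f=f$, $\bar\partial T_if=f$ and $\bar\partial Tf=f$. This proves (i).

By Lemma 5 and (18),
$$\|(T_i-K)f\|_*\lesssim2^{-\theta i}\|f\|_{b_0+1}.$$
Choose $J$ with $\theta J>b_0+c+2$. By the second bound in (20), the series
$$Rf=\sum_{j\ge1}(T_{Jj}-K)A_jG_jf$$
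converges in $\|\cdot\|_*$ whenever $\|f\|_-<\infty$, and it satisfies (17). For smooth $f$, (21) and Lemma 5 give $Tf=Kf+Rf$. Hence $T$ satisfies (ii) and (iii), and the theorem is proved. ∎
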